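# Lyapunov Exponent and the Order of a Melting Transition: Rigorous Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the largest Lyapunov exponent $\lambda_{\max}$ of a many-body system with finite-range forces can locate a phase transition and reveal its order in the thermodynamic limit. Two systems are treated, in $D=2$ and $D=3$ dimensions. The first is a tethered chain that melts off an attractive site. Under Newtonian dynamics $\lambda_{\max}$ tends to zero above the melting temperature and stays positive below it as $N\to\infty$. For $D=3$ the transition is first order and $\lambda_{\max}$ jumps. For $D=2$ it is continuous and $\lambda_{\max}$ leaves zero faster than any power. The second system fills a periodic box and has a first-order solid-fluid transition between two chaotic phases. With an arbitrarily weak thermostat, $\lambda_{\max}$ jumps there too. A further example shows that $\lambda_{\max}$ can also miss a freezing transition entirely.

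## I. Introduction

A molecular dynamics run yields thermodynamic averages, and it also yields the Lyapunov exponents, the rates at which nearby trajectories separate. The largest exponent $\lambda_{\max}$ sets the time scale of chaos. The sum $h$ of the positive exponents is identified with the Kolmogorov entropy. Neither can be read off the partition function, so it is not clear in advance that they should notice a change of phase.

Simulations suggest that they do. Dellago and Posch [1] found a maximum of $\lambda_{\max}$ near freezing. Kwon and Park [2] followed 30 soft disks and 32 soft spheres through melting. In three dimensions they saw the energy and $\lambda_{\max}$ jump together. In two dimensions they saw simultaneous peaks in the specific heat and in $d\lambda_{\max}/dT$. They proposed that the exponent can indicate both the position and the order of a transition.

Later work on Hamiltonian systems has relied on simulations or uncontrolled approximations [3–5]. The closest to ours is that of Barré and Dauxois [6], on the melting of a DNA chain. They estimated $\lambda_{\max}$ at a continuous transition with a Gaussian model of curvature fluctuations, and observed numerically an abrupt change at a first-order-like one. De Wijn, Hess and Fine [7] argued from simulations of spin lattices that such features reflect the singular dependence of energy on temperature. Phase transitions have been proved for coupled map lattices [8], but these are not Hamiltonian. We know of no proof that $\lambda_{\max}$ is discontinuous at a phase transition of a mechanical system with finite-range forces.

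A proof meets two obstacles. One must bound $\lambda_{\max}$ from below uniformly in $N$. One must also bound it from above in the quieter phase, although the leading Lyapunov vector is localized [9] and could be sustained by a rare droplet of the other phase.

In this work we overcome both obstacles for two model systems. For the chain we prove the pattern reported in Ref. [2]: a jump in three dimensions and an unbounded slope in two. For the bulk system we prove the jump at a solid-fluid transition. The tools come from earlier work: the curvature-matrix method for billiards of Sinai, Wojtkowski and Chernov [10–12], and the renewal method for pinned chains [13,14].

Section II describes the dynamics and bounds the exponents by collision rates. Sections III and IV treat the chain and the bulk system, and Sec. V concludes.

## II. Model of Hard-Wall Systems at Equilibrium

We consider $N$ point particles in $D=2$ or $3$ dimensions, with

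$$H=\sum_i \tfrac12|v_i|^2+V(q).\tag{1}$$

The masses and Boltzmann's constant are unity. The potential is piecewise constant and may be infinite. Its boundaries are flat walls, flat steps, and fixed hard spheres of radius $r=1/10$. An *event* is a reflection or the crossing of a step. The letters $c,C$ denote positive constants depending only on $D$, and $a\asymp b$ means $cb\le a\le Cb$.

We allow a thermostat of rate $0\le\gamma\le\sqrt T$. At Poisson times of rate $\gamma$, each particle is offered a Gaussian velocity increment, accepted by the Metropolis rule. Neighboring trajectories use the same random numbers, so a kick acts as the identity on tangent vectors. The case $\gamma=0$ is Newtonian dynamics.

Initial conditions are drawn from the canonical distribution, which is stationary. As usual for billiards [12,15], almost every trajectory has finitely many events in finite time, none grazing or simultaneous. The mean rate of hits on a boundary element equals the equilibrium density there times the Maxwellian normal flux. We write $\langle\sum F\rangle$ for the mean sum of $F$ over events per unit time.

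The tangent vector $(\delta q,\delta v)$ is mapped as follows [12,16]:

$$\begin{array}{ll}
\text{free flight for a time } t: & (\delta q+t\,\delta v,\ \delta v),\\
\text{reflection at a flat boundary}: & (R\,\delta q,\ R\,\delta v),\\
\text{crossing of a step}: & (M\,\delta q,\ M^{-1}\delta v),\\
\text{collision with a sphere}: & (R\,\delta q,\ R(\delta v+K\,\delta q)).
\end{array}\tag{2}$$

Here $R$ is the orthogonal reflection in the boundary. The matrix $M$ multiplies the normal component by $u'/u$, where $u$ and $u'$ are the normal speeds before and after. Finally $K=(2u/r)P^{T}P$, where $P$ projects along the particle's velocity $v$ onto the tangent plane of the sphere. Thus $K\ge0$ has rank $D-1$ and norm

$$\kappa=\frac{2|v|^2}{ru}\ge\frac{2|v|}{r}.$$

Each event acts only on the coordinates of the particles taking part in it.

We take $t\to\infty$ at fixed $N$. From now on $\lambda_{\max}$ and $h$ denote ensemble averages, so ergodicity is not assumed. The maps (2) are symplectic, hence at most $DN$ exponents are positive and

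$$\frac{h}{DN}\le\lambda_{\max}\le h.\tag{3}$$

For a collision with a sphere, let $s$ be the time until the next event involving the same particle.

**Proposition 1.** For every $\tau>0$,

$$\Big\langle\sum_{\rm spheres}\ln(1+\kappa s)\Big\rangle\le h\le\frac{DN}{2\tau}+(D-1)\Big\langle\sum_{\rm spheres}\ln(1+\tau\kappa)\Big\rangle+\Big\langle\sum_{\rm steps}\Big|\ln\frac{u'}{u}\Big|\Big\rangle.\tag{4}$$

*Proof.* Use the coordinates $(\delta q,\tau\delta v)$, and let $\Phi_t$ be the tangent map. Put $\Lambda(\Phi)=\ln\max_{k\ge0}\|\wedge^k\Phi\|$, the sum of the logarithms of the singular values exceeding one. This quantity is subadditive, and $h=\lim t^{-1}\mathrm E\,\Lambda(\Phi_t)$.

A $2\times2$ shear of size $a$ has $\Lambda=\operatorname{arsinh}(a/2)\le\min\{a/2,\ln(1+a)\}$. The four maps in (2) therefore contribute at most $DNt/2\tau$, zero, $|\ln(u'/u)|$ and $(D-1)\ln(1+\tau\kappa)$. This proves the upper bound. Its finiteness, checked below, also gives the integrability needed for the exponents to exist.

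For the lower bound, start with $\delta v=0$ and write $\delta q(t)=A_t\delta q(0)$ and $\delta v(t)=U_t\delta q(t)$. By (2), $U$ changes to

$$U(1+tU)^{-1},\qquad RUR,\qquad M^{-1}UM^{-1},\qquad R(U+K)R,$$

respectively. So $U$ stays symmetric and nonnegative, $A_t$ stays invertible, and

$$\ln|\det A_t|=\int_0^t\operatorname{tr}U\,dt'+\sum_{\rm steps}\ln\frac{u'}{u}.\tag{5}$$

A crossing and its time reverse have the same mean rate, so the last sum has mean zero.

Just after particle $i$ hits a sphere, $U\ge\kappa\,ee^T$ for a unit vector $e$ in the coordinates of $i$. Events of other particles preserve any inequality of this form, since their matrices $R,M$ fix $e$ and $K\ge0$. The free-flight map is monotone in $U$. Hence, at a time $t'<s$ after the collision,

$$U\ge\frac{\kappa}{1+\kappa t'}\,ee^T.$$

The vectors $e$ of different particles are orthogonal, and the time intervals belonging to one particle are disjoint. For any $S>0$, the integral in (5) is therefore at least the sum of $\ln(1+\kappa\min\{s,S\})$ over collisions before time $t-S$. Since $A_t$ is a submatrix of $\Phi_t$, we have $\ln|\det A_t|\le\Lambda(\Phi_t)$. Take expectations, divide by $t$, and let $t\to\infty$ and then $S\to\infty$. ∎

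The velocity averages in (4) are elementary. The flux weight $u$ cancels the factor $1/u$ in $\kappa$, so $\kappa$ has mean $C\sqrt T$. By Jensen's inequality the mean of $\ln(1+\tau\kappa)$ is at most $\ln(1+C\tau\sqrt T)$.

For a crossing down a step of height $\Delta$, the variable $u^2/2T$ is exponential with mean one, and $u'^2=u^2+2\Delta$. The mean of $\ln(u'/u)$ is then at most $C+\frac12\ln(1+\Delta/T)$. Upward crossings contribute the same total to (4).

Suppose that each particle hits spheres at rate at most $C\sqrt T\,x$, where $0<x\le1$, and contributes at most $C\sqrt T\,x\ell$ to the sum over steps. Choosing $\tau=1/(x\sqrt T)$ gives

$$\frac hN\le C\sqrt T\,x\,[\ln(e/x)+\ell].\tag{6}$$

In one situation the upper bound in (3) improves by a factor $N$.

**Proposition 2.** Suppose that every event involves a single particle, that the allowed configurations form a connected set, and that the relabelings preserving $H$ act transitively on the particles. If $\gamma>0$, then $\lambda_{\max}\le h/N$.

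*Proof.* We first show that the process is ergodic. A bounded invariant function $F$ is almost surely constant along stationary trajectories. With positive probability no kick occurs in a given interval, so $F$ is invariant under the Newtonian flow. With positive probability exactly one kick occurs, on a prescribed particle, and the new velocity has an everywhere positive density. So $F$ does not depend on the velocities. Invariance under the flow then makes $F$ constant on each connected region of constant potential, and equal across steps. By connectedness $F$ is constant.

By (2), $\Phi_t$ is block diagonal, with one block for each particle. Ergodicity makes the exponents of each block nonrandom, and symmetry makes them the same for all blocks. The largest exponent is thus repeated $N$ times. ∎

## III. Chain System

The first system is a ring of $N\ge3$ particles in the half-space with a hemispherical bump,

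$$\Omega=\{y:\ y_1>0,\ |y|>r\}.$$

Distant walls at $y_1=4N$ and $|y_j|=2N+\frac12$ ($j\ge2$) close the container. Each particle has potential energy $-\varepsilon<0$ in the well $W=\{y\in\Omega:|y|_\infty<1/5\}$, and zero elsewhere. As in DNA models [6], $q_i$ may be read as the opening of the $i$th base pair.

Only consecutive particles interact, through one of two hard tethers.

- **Distance tether:** $|q_{i+1}-q_i|_\infty<1$. Its collisions exchange components of the tangent vector, so perturbations travel along the chain.
- **Cell tether:** space is tiled by unit cubes, one of which is $(0,1)\times(-\frac12,\frac12)^{D-1}$. Consecutive particles must lie in the same cube or in touching cubes.

Let $\theta_N$ be the probability that a given particle is in $W$. The energy per particle is $DT/2-\varepsilon\theta_N$.

**Theorem 1.** For either tether there is a melting temperature $T_c\in(0,\infty)$, and the following statements hold for all $0\le\gamma\le\sqrt T$.

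(a) For fixed $T>T_c$, $\theta_N=O(N^{-1-D})$. For $T<T_c$, $\theta_N\to\theta(T)>0$. As $T\uparrow T_c$,

$$\theta\asymp1\quad(D=3),\qquad \theta\asymp\frac1{|\ln(1-T/T_c)|}\quad(D=2).\tag{7}$$

(b) For all $N$ and $T$,

$$c\sqrt T\,\theta_N\le\frac hN\le C\sqrt T\,\theta_N\ln(e/\theta_N).\tag{8}$$

(c) The largest exponent satisfies

$$\lambda_{\max}=O(N^{-D}\ln N)\quad(T>T_c),\qquad \liminf_{N\to\infty}\lambda_{\max}\ge c\sqrt T\,\theta(T)\quad(T<T_c).\tag{9}$$

(d) For the cell tether with $\gamma>0$, both bounds in (8) hold with $\lambda_{\max}$ in place of $h/N$.

For $D=3$ there is a latent heat, and by (9) $\lambda_{\max}$ jumps at the same temperature. For $D=2$ the energy is continuous with unbounded slope, and the slope of $\lambda_{\max}$ across $T_c$ is unbounded too. These conclusions hold for Newtonian dynamics. In the setting of (d), $\lambda_{\max}$ is also continuous at $T_c$ for $D=2$, so it distinguishes the two orders of transition.

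We begin the proof with an estimate on the loops of the chain. Let $Q(x,y)=m^{-D}$ if $x,y\in\Omega$ satisfy the tether constraint, and $Q=0$ otherwise. Here $m=2$ for the distance tether and $m=3$ for the cell tether. Write $Q^n$ for the iterated kernel on $\Omega$, and set

$$\alpha=1+D/2,\qquad B=\{y\in\Omega:|y|_\infty<2/5\},\qquad B_1=\{y\in\Omega:|y|_\infty\le2\}.$$

A tether between two points of $B$ is slack, and any point tethered to a point of $B$ lies in $B_1$.

**Lemma.** For $n\ge1$, $Q^n\le Cn^{-\alpha}$ on $B_1\times B_1$ and $Q^n\ge cn^{-\alpha}$ on $B\times B$.

*Proof.* Remove the bump first. The kernel then factorizes over coordinates. By the local central limit theorem, each tangential factor is at most $Cn^{-1/2}$, and at least $cn^{-1/2}$ on $B\times B$. Let $k_n$ be the normal factor, the kernel of a walk killed at the wall.

For the cell tether, with endpoints in layers $l,l'\ge1$,

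$$k_n=\frac2\pi\int_0^\pi\sin l\varphi\,\sin l'\varphi\,\Big(\frac{1+2\cos\varphi}{3}\Big)^n d\varphi.$$

This is $O(n^{-3/2})$ for bounded $l,l'$, and at least $cn^{-3/2}$ for $l=l'=1$.

For the distance tether, almost every bridge has exactly one cyclic shift that stays positive. So $k_n(0,0)$ is $1/n$ times the free return density, and $k_n(0,0)\asymp n^{-3/2}$. Moving an endpoint from $0$ into $[0,1)$ enlarges the range allowed to its neighbor. Hence $k_n(x,y)\ge k_n(0,0)$ for $x,y\in[0,1)$. For $x,y\le2$ and $n\ge3$,

$$k_n(x,y)\le\tfrac14\int_0^3\!\!\int_0^3k_{n-2}(a,a')\,da\,da'\le Ck_{n+6}(0,0),$$

because $k_4(0,\cdot)$ is bounded below on $[0,3]$.

Restoring the bump only decreases $Q^n$, which proves the upper bound. The lower bound is immediate for $n\le2$. For $n\ge3$, keep only paths whose intermediate points lie in a shifted half-space, with the first and last of them in a set $B'$. For the distance tether take $\{y_1>r\}$ and $B'=B\cap\{y_1>r\}$. For the cell tether take $\{y_1>1\}$ and the cube above the one containing $B$. These paths miss the bump, and the estimates above apply to their middle $n-2$ steps. ∎

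*Proof of Theorem 1(a).* Put $b=\varepsilon/T$ and $w=e^b-1$, and let $\chi$ be the indicator of $W$. Define

$$z_n(x,y)=\big(Q[(1+w\chi)Q]^{n-1}\big)(x,y)=\sum_{k\ge0}w^k\!\!\sum_{n_0+\dots+n_k=n}\!\!\big(Q^{n_0}\chi Q^{n_1}\cdots\chi Q^{n_k}\big)(x,y),\tag{10}$$

where all $n_j\ge1$. Applying the Lemma to the first and last factor of each term gives

$$z_n(x,y)\le Cz_n(x',y')\qquad(x,y\in B_1;\ x',y'\in B),\tag{11}$$

uniformly in $n$ and $w$. Fix $y_0\in W$ and abbreviate $z_n=z_n(y_0,y_0)$.

Let $Z_N$ be the configurational partition function, with a factor $Q$ for each bond. A ring that visits $B$ cannot reach the distant walls. The probability density of $q_i$ at $y\in B$ is therefore

$$\frac{(1+w\chi(y))\,z_N(y,y)}{Z_N},\qquad\text{so that}\qquad\theta_N\asymp\frac{(1+w)z_N}{Z_N}.\tag{12}$$

Rings far from all walls have total weight at least $cN^{D}N^{-D/2}$. Rings avoiding $W$ have weight at most $CN^D$. Hence

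$$c\max\{N^{D/2},z_N\}\le Z_N\le CN^D+CN(1+w)z_N.\tag{13}$$

By (11), $z_{n+n'}\ge cz_nz_{n'}$, so $f=\lim n^{-1}\ln z_n$ exists. The Lemma gives $f\ge0$, and (13) gives $N^{-1}\ln Z_N\to f$.

For $\mu\ge0$, consider the symmetric kernel $G_\mu=\sum_{n\ge1}e^{-\mu n}Q^n$ on $L^2(W)$. Let $g(\mu)$ be its largest eigenvalue and $\phi_\mu$ the normalized positive eigenfunction. By the Lemma, any two values of the kernel are comparable, uniformly in $\mu$. Therefore $\phi_\mu\asymp1$ and $G_\mu^k(x,y)\asymp g(\mu)^k$, uniformly in $k\ge1$. Equation (10) now gives

$$\sum_ne^{-\mu n}z_n\asymp\sum_{k\ge0}w^kg(\mu)^{k+1}.$$

The function $g$ decreases continuously and strictly to zero. So $f=0$ if $wg(0)\le1$, and otherwise $f$ solves $wg(f)=1$. We define $T_c$ and $b_c=\varepsilon/T_c$ by $wg(0)=1$.

Let $T<T_c$. For $\mu>0$ the simple eigenvalue $g$ is analytic with $g'<0$, so $f$ is analytic in $b$. The function $N^{-1}\ln Z_N$ is convex in $b$ with derivative $\theta_N$. Thus $\theta_N\to\theta=df/db>0$.

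By the variational principle, $g(0)-g(\mu)$ lies between the expectations of $G_0-G_\mu$ in $\phi_\mu$ and in $\phi_0$. For small $\mu$ this yields

$$g(0)-g(\mu)\asymp\sum_n(1-e^{-\mu n})n^{-\alpha}\asymp\begin{cases}\mu,&D=3,\\ \mu\ln(1/\mu),&D=2.\end{cases}$$

Near $b_c$ we have $g(0)-g(f)\asymp b-b_c$. Hence $f\asymp b-b_c$ for $D=3$, and $f\asymp(b-b_c)/|\ln(b-b_c)|$ for $D=2$. Convexity gives $f(b)\le(b-b_c)\theta\le f(2b-b_c)$, and (7) follows.

Let $T>T_c$. In each term of (10) with $n=N$, some $n_j$ is at least $N/(k+1)$. Bound that factor by the Lemma and sum freely over the other lengths:

$$z_N\le CN^{-\alpha}\sum_{k\ge0}(k+1)^{\alpha+1}(wg(0))^k=O(N^{-\alpha}).$$

Equations (12) and (13) give $\theta_N=O(N^{-\alpha-D/2})=O(N^{-1-D})$. ∎

*Proof of Theorem 1(b).* By (11) and (12), the density of $q_i$ is comparable to $\theta_N$ on $W$ and to $\theta_N/(1+w)$ on $B\setminus W$. Each particle thus hits the bump at rate at most $C\sqrt T\theta_N$, and enters the well at rate at most $C\sqrt T\theta_N/(1+w)$. An entry contributes on average at most $C+\frac12\ln(1+b)\le C(1+w)$ to the sum over steps. The upper bound is (6) with $x=\theta_N$ and $\ell=1$.

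For the lower bound we need collisions that are followed by an undisturbed flight. The density of finding $q_i$ at $y\in W$ with both neighbors in $W$ is

$$\frac{(1+w)^3m^{-2D}}{Z_N}\int_W\!\int_Wz_{N-2}(x,x')\,dx\,dx'.$$

Removing the first and last steps of $z_N$ and using (11) gives $z_N\le C(1+w)^2z_{N-2}$. The displayed density is therefore at least $c\theta_N$.

Put $s_0=\sigma/\sqrt T$ with $0<\sigma<1/40$. Call a collision of particle $i$ with the bump *good* if all of the following hold:

- it occurs at height $y_1>r/2$, with speed between $\sqrt T$ and $2\sqrt T$;
- both neighbors are in $W$;
- particle $i$ is offered no kick during the next $s_0$ units of time.

The last condition has probability $e^{-\gamma s_0}\ge e^{-1}$, independently of the past. Good collisions therefore occur at rate at least $c_1\sqrt T\theta_N$ per particle, with $c_1$ independent of $\sigma$.

After a good collision, a free flight of duration $s_0$ covers less than $1/20$. It cannot reach the wall or the edge of the well, and it cannot return to the convex bump. So $s<s_0$ only if a tether becomes taut. A neighbor $j$ must then have moved from $W$ to the edge of $B$, a distance of at least $1/5$. By the Cauchy–Schwarz inequality,

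$$\frac1{25}\le s_0\int|v_j|^2\,\mathbf 1_B(q_j)\,dt,$$

where the integral runs from the collision to the tether event. For fixed $i$ these time intervals are disjoint. By stationarity, good collisions with $s<s_0$ occur at rate at most

$$25s_0\cdot2DT\cdot\mathrm{Prob}(q_j\in B)\le C\sigma\sqrt T\,\theta_N.$$

Choose $\sigma$ with $C\sigma\le c_1/2$. At least half of the good collisions then have $s\ge s_0$, and each of these has $\kappa s\ge2\sigma/r$. Proposition 1 gives the lower bound in (8). ∎

*Proof of Theorem 1(c) and (d).* Part (c) follows from (3), (a) and (b), since $x\ln(e/x)$ increases on $(0,1]$.

For (d) we check the hypotheses of Proposition 2. With the cell tether, a particle reaching a face of its cube either passes freely or is reflected alone. Cyclic relabelings preserve $H$. Finally, lowering by one a maximal cube coordinate of the ring, or raising by one a minimal coordinate that is not also maximal, respects the tethers. Such moves bring the whole ring into one prescribed cube, so the allowed set is connected. Hence $h/DN\le\lambda_{\max}\le h/N$. ∎

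## IV. Bulk System

The molten chain is not chaotic in the limit $N\to\infty$. We now turn to a system of finite density in which both phases are chaotic.

The periodic box consists of $L^D$ unit cells, $L\ge3$. A sphere of radius $r$ sits at every cell corner, and a cubic *pocket* of side $1/2$ sits at every cell center. The pair potential is $+\infty$ for two particles in the same pocket, $-J<0$ for two particles in nearest-neighbor pockets, and zero otherwise. The particles can travel through the whole box. Let $x$ be the probability that a given particle lies outside the pockets.

To pass through the transition, we draw $N$ from the grand canonical ensemble at fixed configurational activity $z$, and then run the dynamics at that $N$. Set

$$\zeta=2^{-D}z,\qquad T_m=\frac{DJ}{\ln(1/\zeta)},\qquad T_1=\frac{DJ}{\ln(1/(2\zeta))}.$$

**Theorem 2.** Let $0<\gamma\le\sqrt T$. The rate $\gamma$ may depend on $L$ and may tend to zero arbitrarily fast.

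(a) For all $N$, $L$ and $T$, in the canonical ensemble,

$$c\sqrt T\,x\le\lambda_{\max}\le C\sqrt T\,x\,[\ln(e/x)+\ln(1+J/T)].\tag{14}$$

(b) For all sufficiently small $z$ there is a first-order transition at $T_m$. All limit points, as $L\to\infty$, of the grand canonical average of $\lambda_{\max}$ satisfy

$$\begin{aligned}
cz\le\lambda_{\max}/\sqrt T&\le Cz\ln(1/z)&&\text{in the solid, }T_m/2<T<T_m,\\
\lambda_{\max}/\sqrt T&\ge c&&\text{in the fluid, }T_m<T<T_1.
\end{aligned}\tag{15}$$

For $\gamma=0$, the same statements hold with $h/N$ in place of $\lambda_{\max}$.

Since $z\ln(1/z)\to0$, the exponent jumps upward on melting.

*Proof.* (a) A particle outside the pockets interacts with no other particle. Its probability density there is the constant $x/(L^Dv_0)$, where $v_0$ is the volume per cell outside pockets and spheres. It hits spheres at a rate comparable to $\sqrt T\,x$, and enters pockets at rate at most $C\sqrt T\,x$. Each entry descends a step of height at most $2DJ$. Equation (6) gives the upper bound for $h/N$.

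Every sphere is farther than $1/4$ from all pockets and all other spheres. A collision at speed between $\sqrt T$ and $2\sqrt T$ thus has $s\ge1/(8\sqrt T)$ unless a kick intervenes, and no kick intervenes with probability at least $e^{-1/8}$. Proposition 1 gives $h/N\ge c\sqrt T\,x$. Neither bound needs $\gamma>0$.

When a particle reaches the face of a pocket, the pocket occupations of the other particles are almost surely locally constant. So each event acts on one particle only. The allowed set is connected, because the particles can be taken out of their pockets one at a time. All relabelings preserve $H$. Proposition 2 and (3) now give (14).

(b) In the grand canonical ensemble, the particles outside the pockets form a Poisson gas of density $z$. Independently, the pocket occupations $n_a\in\{0,1\}$ have weight

$$\zeta^{\sum_a n_a}\exp\Big(\frac JT\sum_{\langle aa'\rangle}n_an_{a'}\Big).$$

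With $n_a=(1+\sigma_a)/2$, this is the Ising model with dimensionless coupling $J/4T$ and field $\frac12(DJ/T+\ln\zeta)$. The field is positive for $T<T_m$ and negative for $T>T_m$.

We use two standard facts [17]. At nonzero field, the fraction of occupied pockets converges in probability to a constant $\vartheta$, by the Lee–Yang theorem. For large $J/T$, monotonicity in the field and the Peierls estimate bound the density of spins opposing the field by $Ce^{-DJ/T}$. For small $z$ it follows that

$$\vartheta\ge1-C\zeta\quad(T<T_m),\qquad\vartheta\le C\zeta\quad(T_m<T<T_1).$$

The density and the potential energy per cell therefore jump at $T_m$. Below $T_m$ almost every lattice site carries a particle. Above it the system is a dilute fluid.

By the law of large numbers, the grand canonical average of $x$ tends to $zv_0/(zv_0+\vartheta)$. This is comparable to $z$ in the solid and at least $c$ in the fluid. Average (14) over $N$, using the concavity of $x\ln(e/x)$. Since $\ln(1+J/T)\le C\ln(1/z)$ for $T>T_m/2$, we obtain (15). ∎

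These jumps arise because the collision rate differs between the phases. Without such a mechanism the exponent can miss a transition.

**Proposition 3.** Remove the pockets, move the spheres to the cell centers, and forbid two particles to occupy the same cell or face-adjacent cells. This system has a freezing transition, but for fixed $T$ and $\gamma>0$ the exponent $\lambda_{\max}$ is the same for every $L$ and every admissible $N\ge1$.

*Proof.* The cell occupations form the hard-core lattice gas. It has a unique Gibbs state at small activity and two checkerboard states at large activity [18].

Fold the path of a particle into one cell by reflecting the coordinates whenever it passes through a face. Passage and reflection then give the same folded motion, and the law of the kicks is unchanged. Each folded path is that of a single thermostatted particle in a closed cube with a central sphere. This process is ergodic, as in Proposition 2. The folding maps are isometries, so every block of $\Phi_t$ has the exponents of this one-particle system. ∎

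## V. Conclusions

We have shown that the behavior observed by Kwon and Park for about thirty particles does occur in the thermodynamic limit of mechanical systems with finite-range forces. For the Newtonian chain, $\lambda_{\max}$ jumps at the first-order transition in three dimensions and has unbounded slope at the continuous transition in two. The Kolmogorov entropy per particle follows the binding energy up to a logarithm. In the weakly thermostatted bulk system, $\lambda_{\max}$ jumps between a chaotic solid and a chaotic fluid. Proposition 3 shows that no such rule holds for all systems.

The models were chosen so that rare droplets can be controlled. The molten chain has no bound droplets at positive density. In the bulk system, infinitesimal perturbations do not pass between particles, and the solid is registered with a fixed substrate. The smooth soft-core potential of Ref. [2] is not covered.

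Our bounds concern limit points, and we have not proved that $\lambda_{\max}$ converges in the chaotic phases. The thermostat is needed only for the upper bounds on $\lambda_{\max}$ in Theorems 1(d) and 2, and for Proposition 3. Whether those upper bounds hold at $\gamma=0$ remains open.
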